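\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\prism}{{\mathlarger{\mathbbl{\Delta}}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\on}{\operatorname}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\BdR}{\mathbb{B}_{\mathrm{dR}}^+}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Rinf}{R\Gamma_{\mathrm{inf}}}
\newcommand{\dR}{\widehat{\mathrm{dR}}}
\newcommand{\HT}{\mathrm{HT}}
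\newcommand{\HH}{\mathrm{HH}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\eh}{\text{\'eh}}
\newcommand{\uO}{\underline{\Omega}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}

\title[Hochschild homology of $\cO^+$]{Hochschild homology of $\cO^+$ and $B_{\mathrm{dR}}^+$-cohomology of arbitrary Huber pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu has constructed two $B_{\mathrm{dR}}^+$-cohomology theories from Hochschild homology, and has compared them with crystalline and pro-\'etale cohomology for smooth affinoids over a perfectoid field. We show that if Hochschild homology is sheafified before $p$ is inverted, the construction computes the v-cohomology of $\BdR$ for every complete Huber pair over every perfectoid ring. Sheafification changes nothing for smooth algebras over perfectoid rings or over arbitrary nonarchimedean fields containing the base. For an algebra of finite presentation over a perfectoid ring, we prove that the unsheafified comparison holds if and only if the algebra is smooth.
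\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The main result of this paper is a Hochschild homology description of the v-cohomology of $\BdR$ that needs no hypothesis on the space. Let $(K,K^+)$ be a perfectoid Huber pair over $(\Qp,\Zp)$. To an analytic ring over it, Wu \cite[Theorem 1.1]{Wu} attaches two $\BdR(K)$-algebras. For a complete Huber pair $(R,R^+)$ they are
\[
\Rinf(R)=\dR_{R/\Qp},\qquad
\widehat{\prism}_R=\colim\bigl(\dR^{\geq0}_{R/\Qp}\xrightarrow{\xi}\dR^{\geq1}_{R/\Qp}\xrightarrow{\xi}\cdots\bigr).
\]
They satisfy de Rham and Hodge--Tate comparisons in complete generality. Part (5) of Wu's theorem identifies them with crystalline and pro-\'etale cohomology, but only when $K$ is a field and $R$ is smooth over $K$. For every pair, with $X=\Spa(R,R^+)$, functoriality gives a map
\[
c_R\colon\widehat{\prism}_R\longrightarrow R\Gamma_v(X,\BdR),
\]
and we ask what remains of the comparison when both hypotheses are dropped.

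Several cases have been studied. The smooth case over a field goes back to \cite{Sc13}, \cite[\S13]{BMS1} and \cite{GuoP}. For singular rigid spaces, Guo describes pro-\'etale and crystalline cohomology by \'eh descent \cite{GuoHT,GuoC}, and observes that prismatic cohomology can be too large \cite[\S1.1]{GuoP}. Heuer computes the v-cohomology of $\cO$ for spaces smooth over a perfectoid space \cite[\S2]{Heuer}, and \cite{ALRS} contains a comparison with coefficients for smooth partially proper spaces. He \cite{He} computes the Galois cohomology of an arbitrary valued field over a perfectoid field. The corresponding cases of Theorem \ref{thm:acyclic}(3) below are therefore known in substance. What we add is a comparison for all Huber pairs, a theorem on ascent along smooth maps, and a converse.

Let us explain the method. Wu's theories are obtained by evaluating a functor on a ring of definition, completing at $p$, and inverting $p$. We evaluate the same functor on the sheaf $\cO_X^+$, take cohomology, and only then complete and invert $p$. Modulo $p$, the stalks of $\cO_X^+$ are those of valuation rings, which are Cartier smooth by a theorem of Bouis \cite{Bouis}. On such rings the comparison holds up to a power of $p$ that depends only on the cohomological degree, so it can be globalized. The idea of using valuation rings in place of smooth rings is borrowed from the cdh-local methods of \cite{KM,EM}. The role of differential forms is played by
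\[
\uO^i_X=\Bigl(R\lim_m R\Gamma\bigl(X,\Omega^i_{\cO_X^+/K^+}/p^m\bigr)\Bigr)[1/p].
\]

Here is the precise statement. The pair need not be sheafy, uniform, reduced or of finite type.

\begin{theorem}\label{thm:main}
Let $(R,R^+)$ be any complete Huber pair over $(K,K^+)$, and let $X=\Spa(R,R^+)$. There are functorial maps of $\BdR(K)$-algebras
\[
\Rinf(R)\longrightarrow\Rinf^{\loc}(X),\qquad\widehat{\prism}_R\longrightarrow\widehat{\prism}^{\loc}_X,
\]
whose targets satisfy descent for rational covers and have the following properties.

(1) There is an equivalence $\Rinf^{\loc}(X)/\xi\cong\dR^{\loc}_{X/K}$. The right hand side has a complete Hodge filtration with graded pieces $\Sigma^{-i}\uO^i_X$.

(2) The reduction $\overline{\prism}^{\loc}_X=\widehat{\prism}^{\loc}_X/\xi$ has an exhaustive increasing filtration $F^{\bullet}_{\HT}$ with graded pieces $\Sigma^{-i}\uO^i_X$.

(3) The algebra $\Rinf^{\loc}(X)$ has a complete filtration with graded pieces $F^i_{\HT}\overline{\prism}^{\loc}_X$.

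(4) There is a natural map $\Rinf^{\loc}(X)\to\widehat{\prism}^{\loc}_X$, which is an equivalence after inverting $\xi$.

(5) The map $c_R$ factors through a natural equivalence
\[
\widehat{\prism}^{\loc}_X\cong R\Gamma_v(X,\BdR).
\]

(6) Let $K$ be a field and $R$ an affinoid $K$-algebra with arbitrary singularities. Then $\Rinf(R)\cong\Rinf^{\loc}(X)$ and $\uO^i_X\cong R\Gamma(X_{\eh},\Omega^i)$. For $K$ algebraically closed, $\Rinf^{\loc}(X)$ is the crystalline cohomology of \cite{GuoC}.
\end{theorem}

As in \cite{Wu}, both theories are graded pieces of Hochschild homology.

\begin{theorem}\label{thm:HH}
For every such $X$, let $\HH^{\loc}(X)$ be the rationalized Hochschild homology of $\cO_X^+$ over $\Zp$, as in Definition \ref{def:theories}. Its homotopy fixed points and Tate construction carry natural filtrations with
\[
\on{gr}^i\HH^{\loc}(X)^{h\mathbb{S}^1}\cong\Sigma^{2i}\Rinf^{\loc}(X)^{\geq i},\qquad
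\on{gr}^i\HH^{\loc}(X)^{t\mathbb{S}^1}\cong\Sigma^{2i}\Rinf^{\loc}(X).
\]
If $\tilde u$ is the class of $\xi$ in weight $1$ and homological degree $2$, then
\[
\on{gr}^{\bullet}\HH^{\loc}(X)^{h\mathbb{S}^1}[\tilde u^{-1}]\cong R\Gamma_v(X,\BdR)[\tilde u,\tilde u^{-1}].
\]
\end{theorem}

We next return to Wu's own theories. Write $\LL^i_R$ for the $i$-th exterior power of the analytic cotangent complex of $R$ over $K$. Call $R$ \emph{Hodge acyclic} if $\LL^i_R\to\uO^i_X$ is an equivalence for all $i\geq0$. For such $R$ the two maps in Theorem \ref{thm:main} are equivalences, compatibly with all filtrations. Smoothness is defined by the Jacobian criterion (Definition \ref{def:smooth}).

\begin{theorem}\label{thm:acyclic}
(1) Perfectoid rings are Hodge acyclic. So are uniform Huber pairs with totally disconnected spectrum, for example all complete nonarchimedean fields over $K$. Every Huber pair has a pro-open cover by a pair of the second kind.

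(2) A smooth algebra over a Hodge acyclic ring is Hodge acyclic.

(3) Suppose that $R$ is Hodge acyclic, or that it has a ring of definition which is $p$-Cartier smooth over $K^+$. Then $c_R$ is an equivalence, and $\Rinf(R)\cong L\eta_{\xi}R\Gamma_v(X,\BdR)$.
\end{theorem}

Thus Wu's comparison holds pro-open locally on every Huber pair. It does not hold globally, and under a finiteness condition we determine its exact range.

\begin{theorem}\label{thm:converse}
(1) Let $R=K\langle T_1,\dots,T_n\rangle/I$, where $I$ is a closed, finitely generated ideal. Then $c_R$ is an equivalence if and only if $R$ is Hodge acyclic, if and only if $R$ is smooth over $K$.

(2) Let $R$ be a Banach $K$-algebra such that $\LL^1_R$ is a finite projective $R$-module. Then $c_R$ is an equivalence if and only if $R$ is Hodge acyclic, if and only if $R\to\uO^0_X$ is an equivalence.
\end{theorem}

\begin{remark}
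We do not know whether, for a completely general $R$, the map $c_R$ can be an equivalence without $R$ being Hodge acyclic. Theorem \ref{thm:main}(5) extends by gluing to all adic spaces over $K$.
\end{remark}

\subsection*{Conventions}
We fix a generator $\xi$ of the kernel of $\theta\colon\Ainf=W(K^{+\flat})\to K^+$, and use it to trivialize Breuil--Kisin twists. Huber pairs are complete and lie over $(K,K^+)$. A ring of definition is a bounded open $K^+$-subalgebra of $R^+$. As in the comparison theorems of \cite[\S\S7--8]{Wu}, condensed complexes are evaluated at the point. Indexing is cohomological. Exterior powers, limits and the $p$-completion $M^{\wedge}$ are derived, and for a complex $M/a$ denotes the cofiber of $a$.

We write $R\Gamma_v(X,-)$ for the v-cohomology of $\on{Spd}(R,R^+)$, and $\lim_S$ for the limit over affinoid perfectoid spaces $\Spa(S,S^+)$ over it, with the set-theoretic conventions of \cite{ScD}. On an affinoid perfectoid space, the higher analytic and v-cohomology of $\cO^+$ is almost zero, hence killed by $p$ \cite[\S\S3, 8]{ScD}. Consequently $R\Gamma_v(X,\cO)=\lim_SS$ and $R\Gamma_v(X,\BdR)=\lim_S\BdR(S)$. For rigid spaces these are the pro-\'etale cohomology complexes of \cite{Sc13}.

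\section{Functors up to isogeny}

Inverting $p$ does not commute with passing from stalks to global sections, so we must keep track of torsion uniformly.

\begin{definition}
A family of complexes $(M_s)$ is \emph{negligible} if for each $j$ there is a power of $p$ that kills $H^j(M_s/p^m)$ for all $s$ and $m$. A family of maps is an \emph{isogeny} if the family of cofibers is negligible.
\end{definition}

By the Milnor sequence, it is equivalent to ask that $H^j(M_s^{\wedge})$ be killed by a power of $p$ independent of $s$. Negligible families are stable under shifts, extensions and retracts. Direct sums and filtered colimits of members of a negligible family again form a negligible family. So do geometric realizations if the family is uniformly bounded above, and totalizations if it is uniformly bounded below. Part (1) of the next lemma shows that a single map $M\to N$ is an isogeny exactly when $M^{\wedge}[1/p]\cong N^{\wedge}[1/p]$.

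\begin{lemma}\label{lem:baire}
Let $N$ be a derived $p$-complete abelian group.

(1) If $N[1/p]=0$, then $N$ is killed by a power of $p$.

(2) Let $N_k\to N$, for $k\geq0$, be maps of derived $p$-complete groups. If $N[1/p]$ is the union of the images of the $N_k[1/p]$, then it equals one of these images.
\end{lemma}

\begin{proof}
Write $N=F/F'$ with $F$ a completed free $\Zp$-module. For (1), apply the open mapping theorem to the bijection of Banach spaces $F'[1/p]\to F[1/p]$. For (2), write $F\times_NN_k$ as a quotient of a completed free module $F_k$. The Banach space $F[1/p]$ is the union of the images of the $F_k[1/p]$. One image is not meagre, and by the open mapping theorem it is everything.
\end{proof}

For an animated $K^+$-algebra $A$, put
\[
\Lambda^i(A)=\wedge^i_A\LL_{A/K^+},\qquad G_n(A)=\Sigma^{-n}\wedge^n_A\LL_{A/\Zp},\qquad\HT(A)=\prism_{A/\Ainf}/\xi.
\]
Here $\prism_{A/\Ainf}$ is the derived prismatic cohomology of \cite[\S7]{BS}. By the Hodge--Tate comparison, $\HT(A)$ is the completed colimit of a filtration $\HT_n(A)$ with graded pieces $\Sigma^{-n}\Lambda^n(A)^{\wedge}$. Let $u$ be the generator of $G_1(K^+)^{\wedge}=(\xi)/(\xi^2)$ given by $\xi$. By transitivity, $G_n^{\wedge}$ is a finite extension of the $\Sigma^{-i}(\Lambda^i)^{\wedge}$ with $i\leq n$.

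\begin{lemma}\label{lem:invariance}
If a family of maps of animated $K^+$-algebras $A_s\to B_s$ is an isogeny, then so is the family $\Lambda^i(A_s)\to\Lambda^i(B_s)$.
\end{lemma}

\begin{proof}
Tensoring with connective modules preserves negligible families of connective modules. So the maps on $k$-fold derived tensor powers form an isogeny, for each $k$. A given degree of the cyclic bar construction involves only finitely many of these. Hence $\HH(A_s/K^+)\to\HH(B_s/K^+)$ is an isogeny.

For polynomial $A$, the formula $a_0\otimes\dots\otimes a_i\mapsto a_0\,da_1\cdots da_i$ defines a natural chain map
\[
\HH(A/K^+)\longrightarrow\textstyle\bigoplus_i\Sigma^i\Lambda^i(A).
\]
Under the HKR isomorphism it is multiplication by $i!$ on $\pi_i$. Its animation is therefore an isogeny as $A$ ranges over all animated algebras. The lemma follows by passing to a direct summand.
\end{proof}

\begin{lemma}\label{lem:GHT}
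There are natural maps
\[
\cofib\bigl(G_{n-1}(A)^{\wedge}\xrightarrow{u}G_n(A)^{\wedge}\bigr)\longrightarrow\Sigma^{-n}\Lambda^n(A)^{\wedge},\qquad G_n(A)^{\wedge}\longrightarrow\HT_n(A).
\]
For fixed $n$, each is an isogeny as $A$ ranges over all $K^+$-algebras.
\end{lemma}

\begin{proof}
By animation, it suffices to construct the maps for polynomial $A$, and to show that there the cofibers lie in degrees $\leq n$ and have cohomology killed by $n!$. We omit completions from the notation. The complex $\LL=\LL_{A/\Zp}$ is isomorphic to $\Sigma Au\oplus\Omega^1$, where $\Omega^1=\Omega^1_{A/K^+}$. Thus $H^i(G_n(A))=\gamma_{n-i}(u)\Omega^i$ for $0\leq i\leq n$, where $\gamma_k$ is the divided power, and the other groups vanish. The first map is induced by $\LL\to\LL_{A/K^+}$, and the claim for it follows from $u\gamma_{k-1}(u)=k\gamma_k(u)$.

There is a natural equivalence $\Sigma^{-1}\LL\cong\HT_1(A)$ by \cite[Proposition 4.15]{BS}. Define the second map as the composite
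\[
G_n(A)\xrightarrow{a}(\Sigma^{-1}\LL)^{\otimes n}\xrightarrow{\mu}\HT_n(A)
\]
of antisymmetrization and multiplication. Let $q\colon(\Sigma^{-1}\LL)^{\otimes n}\to G_n(A)$ be the projection. Then $aq$ is the sum of all permutations, so $\mu aq=n!\,\mu$ on cohomology. Moreover
\[
q(u^{\otimes(n-i)}\otimes\omega_1\otimes\dots\otimes\omega_i)=\pm(n-i)!\,\gamma_{n-i}(u)\,\omega_1\wedge\dots\wedge\omega_i .
\]
The ring $H^*(\HT(A))$ is torsion free, and is the exterior algebra on $H^1$. Hence $H^i(\mu a)$ is $n!/(n-i)!$ times an isomorphism.
\end{proof}

A $K^+$-algebra $A$ is \emph{$p$-Cartier smooth} if it is $p$-torsion free, the cotangent complex of $K^+/p\to A/p$ is a flat module in degree $0$, and the inverse Cartier maps of $K^+/p\to A/p$ are isomorphisms. In that case $\Lambda^i(A)/p^m$ is the module $\Omega^i_{A/K^+}/p^m$ in degree $0$, and this module is $H^i(\HT(A)/p^m)$. We use the following results.

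\begin{theorem}[{Bouis \cite[\S\S2--3]{Bouis}}]\label{thm:bouis}
(1) An extension of valuation rings whose base is perfectoid is $p$-Cartier smooth. So are smooth maps, maps of $p$-torsion free perfectoid rings, and composites of $p$-Cartier smooth maps.

(2) If $A$ is $p$-Cartier smooth over $K^+$, then Frobenius induces an equivalence $\phi^*\prism_{A/\Ainf}\cong L\eta_{\xi}\prism_{A/\Ainf}$.
\end{theorem}

Let $X=\Spa(R,R^+)$ and $x\in X$. The $p$-completion $V_x$ of $\cO^+_{X,x}$ is the valuation ring of the completed residue field at $x$. It is an extension of the corresponding ring for $\Spa(K,K^+)$, which is perfectoid. So $V_x$ and $V_x[T]$ are $p$-Cartier smooth over $K^+$. The set of generizations of $x$ is $X_x=\Spa(V_x[1/p],V_x)$.

\begin{definition}
Let $G$ be $\HT$, or a functor which after completion is a finite extension of shifts of the $\Lambda^i$. Let $G_X\in D(X)$ be the sheafification of $U\mapsto G(\cO^+(U))$, for $U$ rational. Put
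\[
G^{\an}(R)=\colim_{R_0}G(R_0)^{\wedge}[1/p],\qquad G^{\loc}(X)=R\Gamma(X,G_X)^{\wedge}[1/p],
\]
where $R_0$ runs over the rings of definition. There is a natural map $G^{\an}(R)\to G^{\loc}(X)$.
\end{definition}

The stalk of $G_X/p^m$ at $x$ is $G(V_x)/p^m$. In particular $G_X/p^m$ is bounded below, and $(\Lambda^i)^{\loc}(X)=\uO^i_X$ lies in degrees $\geq0$. The complex $\LL^i_R=(\Lambda^i)^{\an}(R)$ lies in degrees $\leq0$. By Lemma \ref{lem:invariance} it can be computed from any one ring of definition.

\begin{lemma}\label{lem:stalks}
(1) Let $\mathcal M_s$ be complexes of sheaves on spaces $X_s$, with the $\mathcal M_s/p$ uniformly bounded below. If the family of all their stalks is negligible, so is the family $R\Gamma(X_s,\mathcal M_s)$.

(2) Let $\pi\colon Y\to X$ come from a map of Huber pairs, and let $Y_x$ be the adic spectrum of its base change to $(V_x[1/p],V_x)$. Then
\[
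(R\pi_*G_Y/p^m)_x=R\Gamma(\pi^{-1}X_x,G_Y/p^m)=R\Gamma(Y_x,G_{Y_x}/p^m).
\]
\end{lemma}

\begin{proof}
Part (1) follows from the hypercohomology spectral sequence. The first equality in (2) is the continuity of cohomology on spectral spaces. The second holds because $Y_x\to\pi^{-1}X_x$ is a homeomorphism that preserves completed residue fields.
\end{proof}

\section{Hodge--Tate cohomology of $\cO^+$}

For a $p$-torsion free $K^+$-algebra $A$, let $X_A$ be the v-sheaf $(S,S^+)\mapsto\on{Hom}_{K^+}(A,S^+)$. Thus $X_{R^+}=\on{Spd}(R,R^+)$. Put $M=\prism_{A/\Ainf}$ and $M_r=(\phi^{-r})^*M$. Frobenius gives linear maps $M_{r-1}\to M_r$, and the perfectoidization of $A$ is
\[
A_{\perfd}=(\colim_rM_r/\xi)^{\wedge}.
\]
It satisfies arc descent, and when $A^{\wedge}$ is a quotient of a perfectoid ring it is the initial perfectoid $A$-algebra \cite[Corollary 7.3 and \S8]{BS}. Since $\HT(S^+)=S^+_{\perfd}=S^+$, functoriality gives maps
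\[
\HT(A)\longrightarrow A_{\perfd}\longrightarrow R\Gamma_v(X_A,\cO^+).
\]
For valuation rings, the composite is the subject of \cite{He}, whose appendix gives a prismatic computation attributed to Bouis and Bhatt. We include a proof of the next statement because we need constants that do not depend on $A$.

\begin{proposition}\label{prop:perfd}
(1) The maps $\HT(A)\to A_{\perfd}$, for all $p$-Cartier smooth $A$, form an isogeny.

(2) The maps $A_{\perfd}\to R\Gamma_v(X_A,\cO^+)$, for all $p$-torsion free $A$, form an isogeny.
\end{proposition}

\begin{proof}
(1) Since $M/\xi$ lies in degrees $\geq0$, so does $M$, and $H^0(M)$ has no $\xi$-torsion. We have $H^j(L\eta_{\xi}M)=H^j(M)/H^j(M)[\xi]$, and the map from this group to $H^j(M)$ is multiplication by $\xi^j$ \cite[\S6]{BMS1}. By Theorem \ref{thm:bouis}(2), the kernel and cokernel of $H^j(M_{r-1})\to H^j(M_r)$ are therefore killed by $\phi^{-r}(\xi)^j$. Put
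\[
\xi_r=\phi^{-1}(\xi)\cdots\phi^{-r}(\xi),\qquad C_r=\cofib(M\to M_r).
\]
Then $H^j(C_r)$, and hence $H^j(C_r/(\xi,p^m))$, is killed by a power of $\xi_r$ whose exponent depends only on $j$. The latter group is a $K^+$-module. So it suffices to show that $\theta(\xi_r)$ divides $p$, and to take the colimit over $r$.

Write $\xi=[a]+pw$ with $w$ a unit, and let $\varpi_k=\theta([a^{1/p^k}])$. Then $\varpi_k^{p^k}$ is $p$ times a unit. For $k\geq1$ it follows that $\theta(\phi^{-k}\xi)$ is $\varpi_k$ times a unit. So, up to a unit, $\theta(\xi_r)=\varpi_r^{1+p+\dots+p^{r-1}}$, which divides $\varpi_r^{p^r}$.

(2) Let $A^0=A[T_a^{1/p^{\infty}}:a\in A]/(T_a-a)$, a faithfully flat $A$-algebra, and let $A^{\bullet}$ be its \v{C}ech nerve. Each $(A^k)^{\wedge}$ is a quotient of a perfectoid ring. So $B^k=A^k_{\perfd}$ is perfectoid, $A_{\perfd}=\on{Tot}B^{\bullet}$, and $X_{A^k}$ is the affinoid perfectoid generic fiber of $B^k$. The map from a perfectoid ring to the ring of power-bounded elements of its generic fiber has kernel and cokernel killed by $p$. Hence the maps $B^k\to R\Gamma_v(X_{A^k},\cO^+)$, for all $k$ and $A$, form an isogeny. Finally, $X_{A^0}\to X_A$ is a v-cover, because $p$-power roots can be extracted v-locally. Its \v{C}ech nerve is $X_{A^{\bullet}}$, so we conclude by totalizing.
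\end{proof}

\begin{theorem}\label{thm:integral}
The natural maps $R\Gamma(X,\HT_X)\to R\Gamma_v(X,\cO^+)$, for all Huber pairs, form an isogeny. In particular $\HT^{\loc}(X)\cong R\Gamma_v(X,\cO)$.
\end{theorem}

\begin{proof}
Consider the maps of presheaves on rational subsets
\[
\HT(\cO^+(U))\longrightarrow\cO^+(U)_{\perfd}\longrightarrow R\Gamma_v(U,\cO^+).
\]
The last term is already a sheaf, and lies in degrees $\geq0$. Modulo $p^m$, the first two functors commute with filtered colimits. So the first map on stalks is $\HT(V_x)\to(V_x)_{\perfd}$ modulo $p^m$, and these maps form an isogeny by Proposition \ref{prop:perfd}(1). The second map on stalks is a filtered colimit of maps from Proposition \ref{prop:perfd}(2). Now apply Lemma \ref{lem:stalks}(1). For the last assertion, note that $R\Gamma_v(X,\cO^+)$ is $p$-complete and that $X$ is quasi-compact and quasi-separated.
\end{proof}

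\section{$\BdR$-cohomology of Huber pairs}

\begin{definition}\label{def:theories}
Let $D^{\bullet}$ be the Hodge filtered derived de Rham complex over $\Zp$, so that $\on{gr}^nD=G_n$. For $?\in\{\an,\loc\}$ put
\[
F^a_?=\lim_b\,(D^a/D^b)^?.
\]
We set $\Rinf^{\loc}(X)^{\geq a}=F^a_{\loc}$, and
\[
\Rinf^{\loc}(X)=F^0_{\loc},\qquad\widehat{\prism}^{\loc}_X=\colim\bigl(F^0_{\loc}\xrightarrow{\xi}F^1_{\loc}\xrightarrow{\xi}\cdots\bigr).
\]
We define $\dR^{\an}_{R/K}$ and $\dR^{\loc}_{X/K}$ in the same way from the de Rham complex over $K^+$. We define $\HH^{\loc}(X)$ in the same way from $\HH(-/\Zp)$ with its HKR filtration.
\end{definition}

The filtered algebra $F^{\bullet}_{\an}$ is the analytic derived de Rham complex of \cite[Construction 4.3]{GL}. By \cite[Lemma 7.4]{Wu} it is Wu's $\Rinf(R)^{\geq\bullet}$. For perfectoid $S$ it is $\BdR(S)$ with the $\xi$-adic filtration \cite[Proposition 6.2]{Wu}. The constructions $(-)^?$ are exact and lax symmetric monoidal. So $F^{\bullet}_{\an}\to F^{\bullet}_{\loc}$ is a map of filtered algebras over $\xi^{\bullet}\BdR(K)$, and this defines the maps $\xi$ above.

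\begin{lemma}\label{lem:formal}
For $?\in\{\an,\loc\}$ there are natural cofiber sequences
\[
G^?_{n-1}\xrightarrow{u}G^?_n\longrightarrow\Sigma^{-n}(\Lambda^n)^?,\qquad
F^{n-1}_?\xrightarrow{\xi}F^n_?\longrightarrow\dR^{?,\geq n}_{-/K}.
\]
If $R$ is Hodge acyclic, then $F^{\bullet}_{\an}\cong F^{\bullet}_{\loc}$. Perfectoid rings are Hodge acyclic.
\end{lemma}

\begin{proof}
The first sequence follows from Lemmas \ref{lem:GHT} and \ref{lem:stalks}(1). The map $F^{\bullet}_?\to\dR^{?,\geq\bullet}_{-/K}$ is linear over $\xi^{\bullet}\BdR(K)\to K$, where $K$ has the trivial filtration. So it factors through $\cofib(\xi\colon F^{\bullet-1}_?\to F^{\bullet}_?)$. The resulting map of complete filtered complexes is an equivalence on graded pieces, by the first sequence. The claim for Hodge acyclic $R$ is also checked on graded pieces.

If $R$ is perfectoid, then $R^+$ is a ring of definition, and $\Lambda^i/p$ vanishes on $R^+$ and on all $V_x$ for $i>0$. For $i=0$ we use the almost acyclicity of $\cO^+$.
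\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(5)]
Descent for finite rational covers is expressed by a finite limit, so it survives each step of the construction. Part (1) is the case $n=0$ of Lemma \ref{lem:formal}.

The endomorphism $\xi$ of $F^n_?$ is the composite of $\xi\colon F^n_?\to F^{n+1}_?$ and the filtration map. Hence
\begin{equation}\label{eq:bar}
\overline{\prism}^{\loc}_X=\colim_uG^{\loc}_n(X),\qquad\overline{\prism}_R:=\widehat{\prism}_R/\xi=\colim_uG^{\an}_n(R).
\end{equation}
With $F^n_{\HT}=G_n^{\loc}(X)$, this and Lemma \ref{lem:formal} give (2) and (3). The filtration maps become equivalences after inverting $\xi$, since their cofibers are $K$-modules. So do the maps $\xi\colon F^n_?\to F^{n+1}_?$, which proves (4).

For perfectoid $S$, Lemma \ref{lem:formal} gives $\widehat{\prism}^{\loc}_S=\widehat{\prism}_S=\BdR(S)$. Functoriality now gives a map
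\[
c^{\loc}_X\colon\widehat{\prism}^{\loc}_X\longrightarrow\lim_S\BdR(S)=R\Gamma_v(X,\BdR),
\]
and $c_R$ is by definition its composite with $\widehat{\prism}_R\to\widehat{\prism}^{\loc}_X$. The complex $\dR^{\loc,\geq n}_{X/K}$ lies in degrees $\geq n$. So $H^j(\widehat{\prism}^{\loc}_X)=H^j(F^n_{\loc})$ for $n>j$. Each $F^n_{\loc}$ is derived $\xi$-complete, and this property is detected on cohomology groups. Thus both sides of $c^{\loc}_X$ are derived $\xi$-complete, and we may reduce modulo $\xi$.

For a functor $G$, write $r_G\colon G^{\loc}(X)\to\lim_SG^{\loc}(S)$ for the restriction map. By Theorem \ref{thm:integral}, applied to $X$ and to each $S$, the map $r_{\HT}$ is an equivalence. By Lemma \ref{lem:GHT} there are natural maps
\[
G_n^{\loc}\cong\HT_n^{\loc}\longrightarrow\HT^{\loc}.
\]
The cofiber lies in degrees $>n$, because this is true modulo $p^m$ on each $V_x$. It vanishes on perfectoid spaces. So the cofiber of $r_{G_n}$ lies in degrees $>n$. On perfectoid spaces $u$ is invertible, so \eqref{eq:bar} gives $c^{\loc}_X/\xi=\colim_nr_{G_n}$. This is an equivalence.
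\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HH}]
By \cite[\S6.2]{Raksit}, HKR filtered Hochschild homology carries an action of the filtered circle, and the induced differential on its associated graded gives the derived de Rham complex. This structure passes through the exact $\mathbb Z$-linear functor $(-)^{\loc}$ and through completion of the filtration. The complete filtered complex determined by $\on{gr}^{\bullet}\HH^{\loc}(X)$ and its differential is therefore $F^{\bullet}_{\loc}$. By \cite[Proposition 6.3.3 and Remark 6.3.4]{Raksit}, the filtered fixed points and Tate construction have graded pieces $\Sigma^{2i}F^i_{\loc}$ and $\Sigma^{2i}F^0_{\loc}$, compatibly with products.

These filtrations are exhaustive. Indeed, $\on{gr}^n\HH^{\loc}(X)=\Sigma^{2n}G^{\loc}_n(X)$ lies in degrees $\geq-2n$, so the quotient of the fixed points by the $i$-th step lies in degrees $\geq2-2i$. For homotopy orbits exhaustiveness is automatic. Finally, $\tilde u$ acts as $\xi\colon F^i_{\loc}\to F^{i+1}_{\loc}$, and the last claim follows from Theorem \ref{thm:main}(5).
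\end{proof}

\section{Comparison with Wu's cohomology}

In this section we prove Theorem \ref{thm:acyclic}. We first show that Hodge acyclicity depends only on the Banach algebra $R$.

\begin{lemma}\label{lem:plus}
Let $X'\subset X$ be the inclusion obtained by enlarging $R^+$. The maps $R\Gamma(X,\Lambda^i_X)\to R\Gamma(X',\Lambda^i_{X'})$, for all such inclusions, form an isogeny.
\end{lemma}

\begin{proof}
Let $F=V_x[1/p]$. Then $X'_x=\Spa(F,V')$ for a valuation ring $V_x\subset V'\subset F^{\circ}$. By Lemma \ref{lem:stalks}(2), the map on stalks is $\Lambda^i(V_x)\to\Lambda^i(V')$ modulo $p^m$. Since $pV'\subset V_x$, Lemmas \ref{lem:invariance} and \ref{lem:stalks}(1) apply.
\end{proof}

The main step is a K\"unneth formula for the disc, which holds over any base.

\begin{proposition}\label{prop:disc}
Let $Y=\Spa(R\langle T\rangle,R^+\langle T\rangle)$ be the unit disc over $X$. The map
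\[
R\Gamma(X,\Lambda^i_X)[T]\oplus dT\wedge R\Gamma(X,\Lambda^{i-1}_X)[T]\longrightarrow R\Gamma(Y,\Lambda^i_Y)
\]
is an isogeny. In particular, if $R$ is Hodge acyclic, so is $R\langle T\rangle$.
\end{proposition}

\begin{proof}
We have $\Lambda^i(A[T])=\Lambda^i(A)[T]\oplus dT\wedge\Lambda^{i-1}(A)[T]$, and the cohomology of $X$ commutes with direct sums of sheaves. By Lemma \ref{lem:stalks}, it suffices to show that the maps
\[
\Lambda^i(V[T])\longrightarrow R\Gamma(D,\Lambda^i_D)
\]
form an isogeny, where $V$ runs over the $V_x$ and $D$ is the disc over $(V[1/p],V)$. By Lemmas \ref{lem:invariance} and \ref{lem:plus} we may assume that $V$ has rank one. Then $D$ is a spectral space of Krull dimension one, so it has cohomological dimension at most one \cite{Scheiderer}.

Write $\mathcal F^i=\Lambda^i_D/p^m$. These are the cohomology sheaves of $\HT_D/p^m$, so there are exact sequences
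\[
0\longrightarrow H^1(D,\mathcal F^{i-1})\longrightarrow H^i(D,\HT_D/p^m)\xrightarrow{\ \beta\ }H^0(D,\mathcal F^i)\longrightarrow0.
\]
The ring $V[T]$ is $p$-Cartier smooth, and $X_{V[T]}$ is the v-sheaf of $D$. By Proposition \ref{prop:perfd} and Theorem \ref{thm:integral}, the cokernel of
\[
\alpha\colon\Omega^i_{V[T]/K^+}/p^m=H^i(\HT(V[T])/p^m)\longrightarrow H^i(D,\HT_D/p^m)
\]
is killed by a power $p^c$ that depends only on $i$.

We claim that $\beta\alpha$ is injective. Let $W$ be the Gauss valuation ring, that is, the localization of $V[T]$ at $\mathfrak m_VV[T]$. The source of $\alpha$ has the form $N\otimes_VV[T]$ for a $V$-module $N$, and the stalk of $\mathcal F^i$ at the Gauss point is $N\otimes_VW$. The $V$-module $W/V[T]$ is torsion free, hence flat. This proves the claim.

It follows that $H^1(D,\mathcal F^{i-1})$ injects into the cokernel of $\alpha$. The cokernel of $\beta\alpha$ is a quotient of that of $\alpha$. Both groups are therefore killed by $p^c$. As this holds for every $i$, the proposition follows.
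\end{proof}

\begin{lemma}\label{lem:weierstrass}
Let $R$ be Hodge acyclic, $f\in R$ and $U=\{|f|\leq1\}\subset X$. Then $\cO(U)$ is Hodge acyclic.
\end{lemma}

\begin{proof}
Choose a ring of definition $R_0$ and $N\geq0$ with $p^Nf\in R_0$, and put $h=p^NT-p^Nf$. For an $R_0$-algebra $A$, let $A'$ be the derived quotient of $A[T]$ by $h$. Since $\LL_{A'/A[T]}=\Sigma A'$, the complex $\Lambda^i(A')$ has a natural finite filtration with graded pieces $\Sigma^k\Lambda^{i-k}(A[T])/h$. Let $\mathcal M^i$ be the sheafification on $X$ of $W\mapsto\Lambda^i(\cO^+(W)')$. By this filtration and the hypothesis on $R$, the map $\Lambda^i(R_0')\to R\Gamma(X,\mathcal M^i)$ is an isogeny.

Let $j\colon U\to X$ be the inclusion. Sending $T$ to $f$ gives a map $\mathcal M^i\to Rj_*\Lambda^i_U$. Put $V=V_x$ and $F=V[1/p]$. The fiber $U_x$ is $\Spa(F,V[f])$, or is empty if $V[f]=F$. In both cases the map on stalks is $\Lambda^i(V')\to\Lambda^i(V[f])$ modulo $p^m$.

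The surjection $V'=V[T]/(h)\to V[f]$ has kernel killed by $p^N$. This is clear if $f\in V$. Otherwise $f^{-1}\in V$, the kernel is generated by $f^{-1}T-1$, and $p^N(f^{-1}T-1)=f^{-1}h$. Lemmas \ref{lem:invariance} and \ref{lem:stalks}(1) now show that
\begin{equation}\label{eq:weier}
\Lambda^i(R_0')\longrightarrow R\Gamma(U,\Lambda^i_U)
\end{equation}
is an isogeny.

For $i=0$, this says that $h$ is a nonzerodivisor on $R\langle T\rangle$, and that $R\langle T\rangle/(h)$ maps isomorphically to the separated space $(\lim_mH^0(U,\cO^+/p^m))[1/p]$. So $(h)$ is closed, $R\langle T\rangle/(h)=\cO(U)$, and $R_0'$ maps by an isogeny to a ring of definition of $\cO(U)$. We conclude by \eqref{eq:weier} and Lemma \ref{lem:invariance}.
\end{proof}

\begin{definition}\label{def:smooth}
A Banach $R$-algebra is \emph{smooth} if it has the form $P/\overline I$, where $P=R\langle T_1,\dots,T_n\rangle$ and $I$ is a finitely generated ideal for which $d\colon I/I^2\to\bigoplus_k(P/I)\,dT_k$ is split injective.
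\end{definition}

This includes rational localizations and finite \'etale algebras, and over a field it is the usual notion. The next lemma is a form of Kiehl's tubular neighborhood theorem \cite{Kiehl}.

\begin{lemma}\label{lem:tube}
In the situation of Definition \ref{def:smooth}, let $I=(f_1,\dots,f_r)$. For large $N$, the $R$-algebra $P/\overline I$ is a retract of $P_N=P\langle f_1/p^N,\dots,f_r/p^N\rangle$.
\end{lemma}

\begin{proof}
Scale the $f_j$ into $P_0=R_0\langle T\rangle$, and let $I_0\subset P_0$ be the ideal they generate. Choose a retraction of $d$, and lift its values on the $dT_k$ to elements $g_k\in I$. There is a $c\geq0$ with
\[
p^cg_k\in I_0,\qquad p^c\Bigl(f_j-\sum_kg_k\,\partial f_j/\partial T_k\Bigr)\in I_0^2 .
\]
Let $N>2c$, and let $B$ be a ring of definition of $P_N$ that contains the image of $P_0$ and the $f_j/p^N$. Suppose that $t\in B^n$ satisfies $f(t)\equiv0\bmod p^M$, with $M>2c$. Put $t'=t-g(t)$. Then $t'\equiv t\bmod p^{M-c}$, and Taylor's formula gives $f(t')\equiv0\bmod p^{2M-2c}$.

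Starting from $t=T$, the iteration converges to a zero of $f$ in $B^n$. This defines a map $P/\overline I\to P_N$. The natural map $P_N\to P/\overline I$ kills every correction $g(t)$, so it is a retraction.
\end{proof}

We call $X$ \emph{totally disconnected} if every open cover is refined by a finite partition into open subsets. A \emph{pro-open cover} is a cofiltered limit of covers by finite disjoint unions of rational subsets. Its ring of integral elements is the $p$-completed colimit of the rings $\cO^+$, so it is uniform, and its adic spectrum is the limit of the adic spectra.

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
(1) The perfectoid case is in Lemma \ref{lem:formal}. Let $R$ be uniform and $X$ totally disconnected. Then $\Gamma(X,-)$ is exact. Moreover, a presheaf that turns finite partitions of $X$ into products has the same global sections as its sheafification. Partitions come from idempotents of $R$, by Shilov's idempotent theorem \cite[\S7.4]{Berkovich}. So this applies to the presheaves $U\mapsto H^j(\Lambda^i(\cO^+(U))/p^m)$, and gives
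\[
\Lambda^i(R^+)/p^m\cong R\Gamma(X,\Lambda^i_X)/p^m .
\]
Since $R^+$ is a ring of definition, $R$ is Hodge acyclic.

For arbitrary $X=X_0$, let $X_{k+1}$ be the limit of all finite fiber products of finite rational covers of $X_k$, and let $X_{\infty}=\lim_kX_k$. This is a pro-open cover of $X$. Any open cover of $X_{\infty}$ is refined by the pullback of a rational cover of some $X_k$, and that cover splits over $X_{k+1}$. So $X_{\infty}$ is totally disconnected.

(2) By Proposition \ref{prop:disc} and Lemma \ref{lem:weierstrass}, the algebra $P_N$ of Lemma \ref{lem:tube} is Hodge acyclic. By Lemma \ref{lem:plus} we may take all rings of integral elements to be the rings of power-bounded elements. The map $\LL^i_R\to\uO^i_X$ is then natural in the Banach algebra $R$, so Hodge acyclicity passes to retracts.

(3) If $R$ is Hodge acyclic, then $c_R$ is an equivalence by Lemma \ref{lem:formal} and Theorem \ref{thm:main}(5). If $R_0$ is a $p$-Cartier smooth ring of definition, repeat the proof of Theorem \ref{thm:main}(5) with $G(R_0)^{\wedge}[1/p]$ in place of $G^{\loc}(X)$, and with Proposition \ref{prop:perfd} in place of Theorem \ref{thm:integral}.

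In both cases each $\LL^i_R$ lies in degree $0$, so $G^{\an}_n(R)=\tau^{\leq n}\overline{\prism}_R$. The structure maps of the colimit give a filtered map $F^{\bullet}_{\an}\to\xi^{\bullet}\widehat{\prism}_R$ of complete filtered complexes. On $\on{gr}^n$ it is $\tau^{\leq n}\overline{\prism}_R\to\overline{\prism}_R$. So it is the connective cover for the Beilinson $t$-structure, whose underlying complex is $L\eta_{\xi}\widehat{\prism}_R$ by \cite[Proposition 5.8]{BMS2}.
\end{proof}

\section{Comparison with Guo's crystalline cohomology}

Let $K$ be a perfectoid field. By Lemma \ref{lem:plus} we may work with classical rigid spaces. The definition of $G^{\loc}$ makes sense for all quasi-compact quasi-separated ones. Call a functor on these spaces \emph{excisive} if it inverts $X_{\mathrm{red}}\to X$ and sends blow-up squares to cartesian squares.

\begin{lemma}\label{lem:excisive}
The functors $G^{\loc}$ are excisive. A map of excisive functors that is an equivalence on smooth spaces is an equivalence.
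\end{lemma}

\begin{proof}
The map $X_{\mathrm{red}}\to X$ is a homeomorphism that preserves completed residue fields. Let $Y\to X$ be a blow-up with center $Z$ and exceptional divisor $E$. We check the square on stalks, by Lemma \ref{lem:stalks}(2). If $x\notin Z$, then $Y_x=X_x$, while $Z_x$ and $E_x$ are empty. If $x\in Z$, then $Z_x=X_x$ and $E_x=Y_x$, because $Z$ is stable under generization.

For the second claim, use induction on the dimension. A reduced space is made smooth by finitely many blow-ups in nowhere dense centers \cite{Temkin}. The centers and the exceptional divisors have smaller dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(6)]
Both $\Rinf(R)$ and $\Rinf^{\loc}(X)$ are derived $\xi$-complete. By Lemma \ref{lem:formal}, it suffices to show that
\[
R\Gamma(X,\dR^{\an}_{X/K})\longrightarrow\dR^{\loc}_{X/K}
\]
is an equivalence. By \cite[Theorem 1.2.1(ii),(iii)]{GuoC}, the source is the \'eh de Rham cohomology of $X$, so it is excisive. The target is excisive by Lemma \ref{lem:excisive}. The map is an equivalence for smooth $X$ by Theorem \ref{thm:acyclic}, hence for all $X$. For $K$ algebraically closed, the proof of \cite[Theorem 7.5]{Wu} identifies $\Rinf(R)$ with Guo's crystalline cohomology. That proof uses smoothness only to match the filtrations.

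Since $\uO^i_X$ lies in degrees $\geq0$, the map from $\LL^i_R$ factors through the module of differential forms $\Omega^i(X)=H^0(\LL^i_R)$. The resulting map $\Omega^i\to\uO^i$ is an equivalence on smooth affinoids. Every rigid space is \'eh locally smooth, so the two functors have the same \'eh sheafification. This gives a map $\uO^i_X\to R\Gamma(X_{\eh},\Omega^i)$. By \cite{GuoHT}, its target is excisive, and equals $R\Gamma(X,\Omega^i)$ for smooth $X$. Lemma \ref{lem:excisive} applies again.
\end{proof}

\section{The exact range of Wu's comparison}

By Theorem \ref{thm:acyclic}, a smooth $K$-algebra is Hodge acyclic, and for a Hodge acyclic algebra $c_R$ is an equivalence. We now prove the reverse implications in Theorem \ref{thm:converse}. Both proofs use only $c_R/\xi$, so the theorem also holds for the $\xi$-completion of $\widehat{\prism}_R$.

\begin{proof}[Proof of Theorem \ref{thm:converse}(1)]
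Assume that $\overline{\prism}_R\cong R\Gamma_v(X,\cO)$. Put $P=K\langle T\rangle$, $P_0=K^+\langle T\rangle$, $I_0=I\cap P_0$ and $R_0=P_0/I_0$. Write $G_k$ for $G_k^{\an}(R)$, and let $Q_k=\cofib(G_k\to\overline{\prism}_R)$. Fix a continuous map $R\to\kappa$ to a complete algebraically closed nonarchimedean field. Tensor products with $\kappa$ are derived and are not completed. Put $E=H^0(\overline{\prism}_R\otimes_R\kappa)$.

\emph{Step 1. For some $l$, the map $H^0(G_l\otimes_R\kappa)\to E$ is surjective.}
The groups $H^j(G_k)$ and $H^j_v(X,\cO)$ are obtained from derived $p$-complete groups by inverting $p$. Up to a scalar, so are the maps between them. Indeed, the map to v-cohomology is, up to the factor $k!$, induced by
\[
G_k(R_0)^{\wedge}\longrightarrow\lim_SG_k(S^+)^{\wedge}=\lim_SS^+\longrightarrow R\Gamma_v(X,\cO^+).
\]
By assumption, $\colim_kH^j(G_k)=H^j_v(X,\cO)$. So Lemma \ref{lem:baire}(2) shows that $H^j(G_l)\to H^j_v(X,\cO)$ is surjective for large $l$. For fixed $k$, the kernel of $H^j(G_k)\to H^j_v(X,\cO)$ is the union of the kernels of the maps $H^j(G_k)\to H^j(G_l)$. By the same lemma it equals one of them. It follows that, for all $j$ and $k$, the map $H^j(Q_k)\to H^j(Q_l)$ is zero for large $l$.

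After completion, $\LL_{R_0/K^+}$ is an extension of $\LL_{R_0/P_0}$ by $R_0^n$. The complex $\wedge^a\LL_{R_0/P_0}$ lies in degrees $\leq-a$. So all $\Sigma^{-i}\LL^i_R$, and hence all $Q_k$, lie in degrees $\leq n$. Only $H^0(Q_k),\dots,H^n(Q_k)$ then contribute to $H^0(Q_k\otimes_R\kappa)$ in the Tor spectral sequence. Therefore $H^0(Q_0\otimes_R\kappa)\to H^0(Q_l\otimes_R\kappa)$ is zero for large $l$. The map $E\to H^0(Q_l\otimes_R\kappa)$ factors through it, which proves the claim.

\emph{Step 2. The map $d\colon H^0(I\otimes_P\kappa)\to\kappa^n$ is injective.}
Suppose that $z\neq0$ lies in the kernel. Choose a $P$-linear map $\ell\colon I\to\kappa$ with $\ell(z)\neq0$. As $I$ is closed and finitely generated, $\ell$ is bounded by the open mapping theorem. After scaling we may assume that $\ell(I_0)\subset\cO_{\kappa}$. Consider the two $R_0$-linear maps
\[
\LL_{R_0/\Zp}\to\LL^{\wedge}_{\cO_{\kappa}/\Zp}=\Sigma\cO_{\kappa},\qquad
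\LL_{R_0/\Zp}\to\LL_{R_0/P_0}\to\Sigma I_0/I_0^2\xrightarrow{\ell}\Sigma\cO_{\kappa}.
\]
After completion they send $u$ to $1$ and to $0$ respectively. Together they form a map to $\Sigma(\cO_{\kappa}s\oplus\cO_{\kappa}t)$. Take exterior powers, complete, and invert $p$. We obtain a map of graded $\kappa$-algebras
\[
\psi\colon\textstyle\bigoplus_kH^0(G_k\otimes_R\kappa)\longrightarrow\kappa[s,t],\qquad\psi(u)=s.
\]
Setting $s=1$ and using \eqref{eq:bar}, we get an algebra map $E\to\kappa[t]$. By Step 1 its image consists of polynomials of degree at most $l$. The image is a subring, so it consists of constants.

On the other hand, transitivity for $\Qp\to P\to R$ gives an exact sequence
\[
H^0(G_1\otimes_R\kappa)\longrightarrow H^{-1}\bigl(\LL^{\wedge}_{R_0/P_0}[1/p]\otimes_R\kappa\bigr)\longrightarrow\kappa^n .
\]
The class of $z$ in the middle term maps to $dz=0$, so it lifts to an element $y$. The coefficient of $t$ in $\psi(y)$ is $\ell(z)\neq0$. This is a contradiction.

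\emph{Step 3. The algebra $R$ is smooth.}
A maximal ideal $\mathfrak m$ of $R$ is closed, so $R/\mathfrak m$ is a nonzero Banach ring and maps to some $\kappa$. By Step 2, the map $I/I^2\to R^n$ is injective modulo every $\mathfrak m$. Choose a minimal surjection $R_{\mathfrak m}^a\to(I/I^2)_{\mathfrak m}$. Its composite with $d$ is injective modulo $\mathfrak m$, hence split injective. So $d$ is split injective at every $\mathfrak m$. Its cokernel is finitely presented, hence projective, and $d$ splits.
\end{proof}

Finite generation of $I$ is needed, because a perfectoid quotient of $K$ need not be smooth over $K$. For part (2), we exponentiate derivations to make them act on $\uO^{\bullet}_X$.

\begin{proposition}\label{prop:clifford}
Suppose that $\Omega=\LL^1_R$ is a finite projective $R$-module. Then $\LL^i_R=\wedge^i\Omega$, and the product map $\wedge^i\Omega\otimes_R\uO^0_X\to\uO^i_X$ is an equivalence.
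\end{proposition}

\begin{proof}
We may assume that $R^+=R^{\circ}$ and that $\Omega$ has constant rank $r$. By Lemma \ref{lem:baire}(1), the complex $\LL^{\wedge}_{R_0/K^+}$ maps by an isogeny to a bounded open $R_0$-submodule of $\Omega$. Up to a power of $p$, this submodule is a retract of a finite free module. Up to the factor $i!$, the functor $\wedge^i$ is a retract of the $i$-th tensor power, so it preserves isogenies. This gives $\LL^i_R=\wedge^i\Omega$. The elements $df$, for $f\in R$, span a dense submodule of $\Omega$, so they generate it.

We next show that $\uO^i_X=0$ for $i>r$. Let $V=V_x$ and $F=V[1/p]$. The module $\Lambda^1(V)^{\wedge}$ is torsion free, and $\Lambda^1(V)^{\wedge}[1/p]$ is a Banach space over $F$. The image of $\Omega\otimes_RF$ in it is dense, since $R$ generates a dense subfield of $F$. That image is finite dimensional, hence closed. So $\Lambda^1(V)^{\wedge}$ is a flat $V$-module of rank at most $r$, and $\Lambda^i(V)/p=0$ for $i>r$.

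Fix $a$, and consider the graded $\wedge^{\bullet}\Omega$-module $N=\bigoplus_{i=0}^rH^a(\uO^i_X)$. For $\lambda\in\on{Hom}_R(\Omega,R)$, the derivation $\partial=\lambda\circ d$ of $R$ is bounded. For large $b$, the series
\[
e=\exp(p^bT\partial)\colon R\longrightarrow R\langle T\rangle
\]
defines a continuous map of $K$-algebras, which is the identity modulo $T$. Let $Y$ be the disc over $X$. By Proposition \ref{prop:disc}, taking the coefficient of $T^0dT$ defines a map $\rho\colon\uO^i_Y\to\uO^{i-1}_X$. Put $\iota_{\lambda}=p^{-b}\rho\,e^*$. This is an $R$-linear operator of degree $-1$ on $N$. We have $e^*df\equiv df+p^b\,\partial f\,dT$ modulo $T$, and therefore
\[
\iota_{\lambda}(\omega\wedge y)+\omega\wedge\iota_{\lambda}(y)=\lambda(\omega)\,y\qquad(\omega\in\Omega,\ y\in N).
\]

We must show that $\wedge^{\bullet}\Omega\otimes_RN^0\to N$ is bijective. This can be checked after localizing at a prime of $R$. Then $\Omega$ has a basis $\omega_1,\dots,\omega_r$, and suitable linear combinations $\iota_k$ of the $\iota_{\lambda}$ satisfy $\iota_k\omega_j+\omega_j\iota_k=\delta_{jk}$. The operator $\epsilon=\iota_1\omega_1$ is an idempotent that commutes with $\omega_j$ for $j>1$. Multiplication by $\omega_1$ maps $\epsilon N$ bijectively onto $(1-\epsilon)N$. The operators $\epsilon\iota_k$, for $k>1$, satisfy the same relations on $\epsilon N$. By induction, $N=\wedge^{\bullet}\Omega\otimes N'$ for a graded submodule $N'\subset N$. Since $N$ vanishes above degree $r$, we have $N'=N^0$.
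\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}(2)]
Let $Q=\cofib(R\to\uO^0_X)$. By Proposition \ref{prop:clifford}, the cofiber of $\LL^i_R\to\uO^i_X$ is $\wedge^i\Omega\otimes_RQ$. So $R$ is Hodge acyclic if and only if $Q=0$. By Theorem \ref{thm:main}, the cofiber of $c_R/\xi$ has a finite increasing filtration with graded pieces $\Sigma^{-i}\wedge^i\Omega\otimes_RQ$. Suppose that $Q\neq0$, and let $a$ be minimal with $H^a(Q)\neq0$. The pieces with $i>0$ lie in degrees $>a$. Hence $H^a(\cofib(c_R/\xi))=H^a(Q)\neq0$.
\end{proof}

We end with an example showing that, over a perfectoid ring, inverting $\xi$ is no substitute for sheafification.

\begin{example}
Let $K=\mathbb C_p\langle T^{1/p^{\infty}}\rangle$ and $R=K/(T)$. Then $\Rinf(R)/\xi=\lim_nK/(T^n)$ lies in degree $0$, so $\Rinf(R)$ is a $\xi$-torsion free ring. The element $[T^{\flat}]$ is nonzero in it, since it reduces to $T$. So $[T^{\flat}]$ is nonzero in $\widehat{\prism}_R[1/\xi]=\Rinf(R)[1/\xi]$. It vanishes in $R\Gamma_v(X,\BdR)=\BdR(\mathbb C_p)$. Hence $c_R[1/\xi]$ is not an equivalence.
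\end{example}

\end{document}
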